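\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathscr{D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\sE}{{}^*\mathrm{E}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\End}{End}

\begin{document}
\title{A transposed Euler formula for graded $\D$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a polynomial ring in $n$ variables over a field, with homogeneous maximal ideal $\m$. Ma and Zhang proved that, for homogeneous ideals $J_1,\dots,J_s$, the module $H^{i_0}_{\m}H^{i_1}_{J_1}\cdots H^{i_s}_{J_s}(R)$ has its socle in degree $-n$ and is, as a graded $\D$-module, a direct sum of copies of $H^n_{\m}(R)$. We give a short proof that makes no distinction between characteristics. It rests on one identity of power series, a single coefficient of which yields both the degree of the socle and the direct sum decomposition. The Eulerian property of local cohomology modules is recovered by a change of variable.
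\end{abstract}

\maketitle

\section{Introduction}
Let $K$ be any field, let $R=K[x_1,\dots,x_n]$ be standard graded, and set $\m=(x_1,\dots,x_n)$. Write $\D$ for the ring of $K$-linear differential operators on $R$, and $\sE$ for the graded injective hull of $R/\m$, with its socle in degree $0$. Ma and Zhang \cite{MZ} call a graded $\D$-module \emph{Eulerian} if its homogeneous elements obey Euler's formula $\sum_i x_i\partial_i\cdot z=\deg(z)z$ and its analogues of all higher orders (these are recalled in Section~\ref{sec:eulerian}). They established the following two theorems.

\begin{theorem}[{\cite[Theorem 1.1]{MZ}}]\label{thm:eulerian}
Let $J_1,\dots,J_s\subseteq R$ be homogeneous ideals.
\begin{enumerate}
\item Among the shifts $R(\ell)$, exactly one is Eulerian, namely $R$.
\item Among the shifts $\sE(\ell)$, exactly one is Eulerian, namely $\sE(n)$.
\item For any $i_1,\dots,i_s$, the module $H^{i_1}_{J_1}\cdots H^{i_s}_{J_s}(R)$ is Eulerian.
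\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{MZ}}]\label{thm:main}
Let $J_1,\dots,J_s\subseteq R$ be homogeneous ideals, and let $M=H^{i_0}_{\m}H^{i_1}_{J_1}\cdots H^{i_s}_{J_s}(R)$. Then the socle of $M$ is concentrated in degree $-n$, and $M$ is a direct sum of copies of $\sE(n)$ in the category of graded $\D$-modules.
\end{theorem}

Theorem~\ref{thm:main} is the main result of \cite{MZ}. In characteristic $p>0$, the statement about the socle had been obtained by Y.~Zhang \cite{YZ} by means of graded $F$-modules.

The proof in \cite{MZ} has four ingredients. The Chu--Vandermonde identity shows that $R$ and $\sE(n)$ are Eulerian. Localization is handled twice, by a recursion among the Euler operators in characteristic $0$ and by linearity over $p^e$-th powers in characteristic $p$. A graded form of Lyubeznik's structure theorem \cite{Ly93,Ly00}, proved from the injectivity of $\sE$, splits $M$ into shifted copies of $\sE$. Finally, the shifts are determined, in characteristic $p$ by Lucas's theorem. The later treatments known to us build on this route. See the survey \cite{WZ}, the variant in characteristic $0$ of Puthenpurakal and Singh \cite{PS}, and the multigraded version in \cite[\S 2]{IP}.

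Our purpose is to give a simpler proof. We put the derivatives on the left of the variables and collect the operators of all orders in one series. One commutation rule then shows that a homogeneous element $z$ of any of the local cohomology modules above satisfies
\[
\sum_{\alpha\in\N^n}\partial^{[\alpha]}\cdot(x^\alpha z)\,t^{|\alpha|}=(1-t)^{-n-\deg z}\,z .
\]
If a power of $\m$ kills $z$, the left side is a polynomial in $t$, and Theorem~\ref{thm:main} can be read off from its leading coefficient. The argument needs no identities or congruences for binomial coefficients, no division into cases by characteristic, and neither the structure theorem nor the injectivity of $\sE$.

Several of the ideas have earlier sources. The plan of carrying an Euler formula through the \v{C}ech complex is that of \cite{MZ}. The coefficients of our series are, up to sign, the higher Euler operators of Bernstein--Sato theory in positive characteristic, due to Musta\c{t}\u{a} \cite{Mu} for $n=1$ and to Quinlan-Gallego \cite{QG} in general. Their eigenvalues on polynomials are known, and are computed with a generating function in \cite[\S 2.2]{TXZ}. A first order version of our commutation rule is used for localization in \cite[\S 3]{PS}. Recovering $z$ from $xz$ through an eigenvalue of $\partial x$ is the idea behind the usual proof of Kashiwara's equivalence in characteristic $0$ \cite[\S 1.6]{HTT}. What we add is the observation that the series, taken as a whole, does the work of all four ingredients above in every characteristic.

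Section~\ref{sec:formula} introduces the formula, and Section~\ref{sec:lc} uses it to prove Theorem~\ref{thm:main}. Section~\ref{sec:eulerian}, which is not needed for that proof, shows that the formula characterizes Eulerian modules and deduces Theorem~\ref{thm:eulerian}.

It remains to set up notation and to recall the $\D$-module structures that appear in the statements. For $\alpha\in\N^n$ put $x^\alpha=x_1^{\alpha_1}\cdots x_n^{\alpha_n}$ and $|\alpha|=\sum_i\alpha_i$, and let $\epsilon_i$ be the $i$-th unit vector. Juxtaposition of operators denotes their product in $\D\subseteq\End_K(R)$, and a dot denotes the action on a module. The divided power derivatives $\partial^{[\alpha]}$, of degree $-|\alpha|$, are defined by Taylor's formula
\begin{equation}\label{eq:taylor}
f(x+y)=\sum_\alpha(\partial^{[\alpha]}\cdot f)\,y^\alpha\qquad(f\in R).
\end{equation}
Applied to $x^\alpha$ and to $x_if$, it gives
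\begin{equation}\label{eq:leibniz}
\partial^{[\alpha]}\cdot x^\alpha=1
\qquad\text{and}\qquad
x_i\partial^{[\alpha]}=\partial^{[\alpha]}x_i-\partial^{[\alpha-\epsilon_i]},
\end{equation}
where the last term is $0$ if $\alpha_i=0$. Every element of $\D$ is a finite sum $\sum_\alpha\partial^{[\alpha]}f_\alpha$ with $f_\alpha\in R$; see \cite[\S 2]{Ly11}.

Our $\D$-modules are left modules, and $M(\ell)_d=M_{\ell+d}$. If $M$ is a graded $\D$-module and $f\in R$ is homogeneous, the graded $R$-module $M_f$ is a graded $\D$-module in such a way that $M\to M_f$ is $\D$-linear. The \v{C}ech complex of $M$ on homogeneous generators of an ideal $J$ is thus a complex of graded $\D$-modules, and this defines the structure on its cohomology $H^i_J(M)$; see \cite[\S 2]{Ly93}. The graded $\D$-module $\sE(n)$ is $H^n_{\m}(R)$, which has as a $K$-basis the classes of the Laurent monomials with all exponents negative, in their usual degrees. The class $\eta=[x_1^{-1}\cdots x_n^{-1}]$ spans the component of degree $-n$ and satisfies
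\begin{equation}\label{eq:eta}
\m\eta=0,\qquad
\partial^{[\alpha]}\cdot\eta=(-1)^{|\alpha|}\,[x_1^{-\alpha_1-1}\cdots x_n^{-\alpha_n-1}].
\end{equation}

\section{The transposed Euler formula}\label{sec:formula}
Let $t$ be a central indeterminate. For a $\D$-module $M$, the ring $\D[[t]]$ acts on the module $M[[t]]$ of formal power series. Note that $1-t$ is a unit of $K[[t]]$.

\begin{definition}
Set
\[
T=\sum_{\alpha\in\N^n}\partial^{[\alpha]}x^\alpha\,t^{|\alpha|}\in\D[[t]].
\]
A graded $\D$-module $M$ satisfies the \emph{transposed Euler formula} if
\begin{equation}\label{eq:star}
T\cdot z=(1-t)^{-n-\deg z}\,z\quad\text{for all homogeneous }z\in M.\tag{$*$}
\end{equation}
\end{definition}

The one computation in $\D$ that we need is the following.

\begin{lemma}\label{lem:commute}
If $f\in R$ is homogeneous, then $fT=(1-t)^{\deg f}\,Tf$ in $\D[[t]]$.
\end{lemma}
\begin{proof}
By \eqref{eq:leibniz},
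\[
x_iT=\sum_\alpha\bigl(\partial^{[\alpha]}x_i-\partial^{[\alpha-\epsilon_i]}\bigr)x^\alpha t^{|\alpha|}=Tx_i-t\,Tx_i .
\]
The assertion follows for monomials by iteration, and then for $f$ by linearity.
\end{proof}

\begin{proposition}\label{prop:localize}
The module $R$ satisfies \eqref{eq:star}. If $M$ satisfies \eqref{eq:star} and $f\in R$ is homogeneous, then $M_f$ satisfies \eqref{eq:star}.
\end{proposition}
\begin{proof}
By \eqref{eq:leibniz} we have $T\cdot1=\sum_\alpha t^{|\alpha|}=(1-t)^{-n}$. For homogeneous $g\in R$, Lemma~\ref{lem:commute} gives
\[
T\cdot g=(1-t)^{-\deg g}\,g\,(T\cdot 1)=(1-t)^{-n-\deg g}\,g .
\]

Now let $w\in M_f$ be homogeneous, and choose a power $g$ of $f$ such that $gw$ is the image of a homogeneous element of $M$. Then the formula holds for $gw$, so by Lemma~\ref{lem:commute}
\[
g\,(T\cdot w)=(1-t)^{\deg g}\,T\cdot(gw)=(1-t)^{-n-\deg w}\,gw .
\]
Since $g$ acts bijectively on $M_f[[t]]$, it can be cancelled.
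\end{proof}

\section{Application to local cohomology modules}\label{sec:lc}
We first check the formula for local cohomology, and then see what it says about modules supported at $\m$.

\begin{proposition}\label{prop:lc}
For homogeneous ideals $J_1,\dots,J_s$, every module $H^{i_1}_{J_1}\cdots H^{i_s}_{J_s}(R)$ satisfies \eqref{eq:star}. In particular $\sE(n)=H^n_{\m}(R)$ does.
\end{proposition}
\begin{proof}
Formula \eqref{eq:star} is evidently inherited by direct sums, graded $\D$-submodules and graded $\D$-quotients. By the \v{C}ech complex, $H^i_J(M)$ is a subquotient of a direct sum of modules $M_f$ with $f$ homogeneous. Now use Proposition~\ref{prop:localize} and induction on $s$.
\end{proof}

\begin{theorem}\label{thm:torsion}
Let $M$ be a graded $\D$-module that satisfies \eqref{eq:star} and in which every element is killed by a power of $\m$. Then
\begin{enumerate}
\item $M$ is generated over $\D$ by $M_{-n}$;
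\item the socle of $M$ equals $M_{-n}$;
\item as a graded $\D$-module, $M$ is a direct sum of $\dim_KM_{-n}$ copies of $\sE(n)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $z\in M$ be nonzero and homogeneous, and put $r=-n-\deg z$. Formula \eqref{eq:star} reads
\[
\sum_\alpha\partial^{[\alpha]}\cdot(x^\alpha z)\,t^{|\alpha|}=(1-t)^r z .
\]
Only finitely many $x^\alpha z$ are nonzero, so $(1-t)^r$ is a polynomial. As $1-t$ is not a unit of $K[t]$, this forces $r\ge0$. Comparing the coefficients of $t^r$, we obtain
\begin{equation}\label{eq:key}
z=(-1)^r\sum_{|\alpha|=r}\partial^{[\alpha]}\cdot(x^\alpha z).
\end{equation}

(1) Each $x^\alpha z$ in \eqref{eq:key} has degree $-n$.

(2) The inequality $r\ge0$ says that $M$ vanishes in degrees above $-n$, so $\m M_{-n}=0$. Conversely, if $\m z=0$, then $r=0$, since otherwise \eqref{eq:key} would give $z=0$. The socle is a graded submodule, so it equals $M_{-n}$.

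(3) By \eqref{eq:eta}, the elements $\partial^{[\alpha]}\cdot\eta$ form a $K$-basis of $\sE(n)$, and an operator $\sum_\alpha\partial^{[\alpha]}f_\alpha$ sends $\eta$ to $\sum_\alpha f_\alpha(0)\,\partial^{[\alpha]}\cdot\eta$. Thus $\eta$ generates $\sE(n)$ and has annihilator $\D\m$. Choose a $K$-basis $\{z_j\}$ of $M_{-n}$. Since $\m z_j=0$, there is a degree-preserving $\D$-linear map
\[
\varphi\colon\bigoplus_j\sE(n)\longrightarrow M
\]
taking the $j$-th copy of $\eta$ to $z_j$. It is bijective in degree $-n$, so its kernel and cokernel vanish in that degree. Both satisfy the hypotheses of the theorem, because $M$ and $\sE(n)$ do. By (1), both are zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The module $M$ satisfies \eqref{eq:star} by Proposition~\ref{prop:lc}. Being of the form $H^{i_0}_{\m}(-)$, it has each of its elements killed by a power of $\m$. So Theorem~\ref{thm:torsion} applies.
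\end{proof}

\section{Remarks on Eulerian graded $\D$-modules}\label{sec:eulerian}
We now relate \eqref{eq:star} to the notion of Ma and Zhang.

\begin{definition}[{\cite[Definition 2.1]{MZ}}]
For $r\ge0$ let $E_r=\sum_{|\alpha|=r}x^\alpha\partial^{[\alpha]}$. A graded $\D$-module $M$ is \emph{Eulerian} when $E_r\cdot z=\binom{\deg z}{r}z$ for all $r\geq 1$ and all homogeneous $z\in M$.
\end{definition}

In terms of the series $\mathcal{E}(u)=\sum_{r\ge0}E_ru^r$, the condition is $\mathcal{E}(u)\cdot z=(1+u)^{\deg z}z$.

\begin{proposition}\label{prop:equiv}
A graded $\D$-module is Eulerian if and only if it satisfies \eqref{eq:star}.
\end{proposition}
\begin{proof}
Taking $y=ux$ in \eqref{eq:taylor} gives $\mathcal{E}(u)\cdot f=(1+u)^{\deg f}f$ for homogeneous $f\in R$. Make the invertible change of variable $u=t/(1-t)$, so that $1+u=(1-t)^{-1}$. By Proposition~\ref{prop:localize}, the series $T$ and $(1-t)^{-n}\mathcal{E}(u)$ have the same effect on every homogeneous polynomial. Their coefficients lie in $\D\subseteq\End_K(R)$, hence
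\[
T=(1-t)^{-n}\mathcal{E}(u)\quad\text{in }\D[[t]].
\]
In any graded $\D$-module, \eqref{eq:star} is therefore the equation $\mathcal{E}(u)\cdot z=(1+u)^{\deg z}z$ multiplied by the unit $(1-t)^{-n}$.
\end{proof}

In particular, Theorem~\ref{thm:torsion} covers every Eulerian module supported at $\m$, which recovers \cite[Theorem 5.6]{MZ}.

\begin{proof}[Proof of Theorem~\ref{thm:eulerian}]
By Propositions~\ref{prop:localize}, \ref{prop:lc} and \ref{prop:equiv}, the modules $R$, $\sE(n)$ and $H^{i_1}_{J_1}\cdots H^{i_s}_{J_s}(R)$ are Eulerian. Suppose that a nonzero module $M$ and its shift $M(\ell)$ both satisfy \eqref{eq:star}. Comparing the two formulas on a nonzero homogeneous element gives $(1-t)^{|\ell|}=1$. The left side is a polynomial of degree $|\ell|$, so $\ell=0$.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:main} adapts to any commutative Noetherian coefficient ring $K$, with the conclusions $(0:_M\m)=M_{-n}$ and $M\cong H^n_{\m}(R)\otimes_KM_{-n}$. Only two points in the proof of Theorem~\ref{thm:torsion} change. First, $r<0$ is impossible because $z=(1-t)^{-r}(T\cdot z)$ would be a polynomial of positive degree in $t$, the leading coefficient of $(1-t)^{-r}$ being $\pm1$. Second, one takes for $\varphi$ the map $H^n_{\m}(R)\otimes_KM_{-n}\to M$ given by $(\delta\cdot\eta)\otimes z\mapsto\delta\cdot z$, where $\D$ acts on the first factor.
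\end{remark}

\end{document}
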